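\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\mdb}{mdb}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\Nguyen}{Nguy$\tilde{\text{\^e}}$n}

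\begin{document}

\title{A short proof of the Noetherian criterion for graded families of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graded family of ideals, monomial ideals, Rees algebra, Newton-Okounkov body, limiting body, analytic spread}
\subjclass[2020]{13A30, 05E40}

\begin{abstract}
H\`a and Nguyen proved that a graded family of monomial ideals has a Noetherian Rees algebra exactly when its limiting body is a polyhedron. We give a direct proof, in which the main implication is one explicit containment followed by Hilbert's basis theorem. We also reprove their formula for the analytic spread, in a form that holds for every family.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

This note concerns the relation between the Rees algebra of a graded family of monomial ideals and the convex sets attached to the family. The Newton polyhedron $\NP(I)$ of a monomial ideal $I$ records its integral closure. For a whole family, the corresponding asymptotic objects are the Newton-Okounkov body (cf.\ \cite{KK,LM}) and the limiting body (cf.\ \cite{C+}).

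Let $R=\kk[x_1,\dots,x_n]$, where $\kk$ is a field. Let $\I=\{I_k\}_{k\ge0}$ be a \emph{graded family} of monomial ideals, so that $I_0=R$ and $I_pI_q\subseteq I_{p+q}$. Its \emph{Rees algebra}, \emph{Newton-Okounkov body} and \emph{limiting body} are
\[
\R(\I)=\bigoplus_{k\ge0}I_kt^k,\qquad
\Delta(\I)=\cl\Big\{\frac{\ba}{k}\ \Big|\ k\ge1,\ x^{\ba}\in I_k\Big\},\qquad
\C(\I)=\bigcup_{k\ge1}\frac1k\NP(I_k),
\]
where $\cl$ denotes closure in $\RR^n$. Write $\overline{\I}=\{\overline{I_k}\}_{k\ge0}$ for the family of integral closures. Our purpose is to simplify the proof of the following theorem of H\`a and \Nguyen\ \cite[Theorem 3.4]{HN}.

\medskip
\noindent\textbf{Theorem \ref{thm.main}.} For a graded family $\I$ of monomial ideals in $R$, the following are equivalent:
\begin{enumerate}
\item $\Delta(\I)=\frac1c\NP(I_c)$ for some integer $c\ge1$.
\item $\C(\I)$ is a polyhedron.
\item $\R(\overline{\I})$ is Noetherian.
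\item $\R(\I)$ is Noetherian.
\end{enumerate}
\medskip

The substantial implication is $(1)\Rightarrow(4)$. In \cite{HN} it passes through (3), and it uses the finiteness of the integral closure of a Rees algebra, the Veronese criterion \cite[Theorem 2.1]{HHT}, and the Eakin--Nagata theorem. A proof avoiding (3) is asked for in \cite[Remark 3.10]{HN}. The recent version for initial ideals in \cite[Theorem 3.11]{Hu} refers back to the proof in \cite{HN}.

The closest earlier argument we know is that of Herzog, Hibi and Trung \cite[Theorem 1.1]{HHT}. They show that a submonoid of $\ZZ^d$ spanning a rational polyhedral cone is finitely generated. This gives $(1)\Rightarrow(4)$ once the cone of exponents of $\R(\I)$ has been identified. Their first proof covers the cone by simplicial cones, divides each piece into residue classes indexed by the lattice points of a parallelepiped, and attaches an auxiliary monomial ideal to each class. Their second proof combines Gordan's lemma with the Artin--Tate lemma.

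We need none of these steps. If (1) holds and $I_c$ has $m$ monomial generators, then rounding down the coefficients of a single convex combination shows that
\begin{equation}\label{eq.key}
\R(\I)\ \subseteq\ A+At+\dots+At^{cm},\qquad\text{where } A=R[I_ct^c].
\end{equation}
The right side is a Noetherian $A$-module, and (4) follows. The reason this is shorter is that $A$ contains $R$. Whatever rounding leaves over in the variables $x_i$ is simply a coefficient, and the only remainder to control is a power of $t$. The converse is an induction on degree, and (3) requires no separate finiteness argument.

Rounding itself is a classical device. It underlies Gordan's lemma, \cite[Theorem 1.1]{HHT}, and Brian\c{c}on--Skoda type results for monomial ideals (cf.\ \cite[Section 4]{Tei} and \cite[Theorem 5.1]{Sin}). Passing to a submodule of a finite module is also the last step in the Artin--Tate lemma and in \cite{HN}. What we add is the observation that \eqref{eq.key} supplies such a module at once.

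The other principal result of \cite{HN} computes the \emph{analytic spread} $\ell(\I)=\dim\R(\I)/\mm\R(\I)$ of a Noetherian family, where $\mm=(x_1,\dots,x_n)$. It is deduced there from Bivi\`a-Ausina's formula for a single ideal \cite{BA}. We prove it directly, and the Noetherian hypothesis disappears when $\C(\I)$ replaces $\Delta(\I)$. Let $\mdb(P)$ be the largest dimension of a bounded face of a convex set $P$, the empty face having dimension $-1$.

\medskip
\noindent\textbf{Theorem \ref{thm.spread}.} Every graded family $\I$ of monomial ideals in $R$ satisfies
\[
\ell(\I)=\mdb(\C(\I))+1.
\]
If $\R(\I)$ is Noetherian, then $\ell(\I)-1$ is the largest dimension of a compact face of $\Delta(\I)$.
\medskip

Section \ref{sec.prel} fixes notation and states the textbook facts we use. Theorem \ref{thm.main} is proved in Section \ref{sec.Noeth}, together with the further equivalent conditions listed in \cite[Theorems 3.1 and 3.4]{HN}. Section \ref{sec.spread} proves Theorem \ref{thm.spread} and is not needed for Theorem \ref{thm.main}.

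\section{Preliminaries}\label{sec.prel}

In this section, we recall the basic properties of Newton polyhedra. Vectors are compared coordinatewise. A \emph{polyhedron} is a finite intersection of closed half-spaces. By the Minkowski--Weyl theorem \cite[Theorem 1.2]{Zie}, the polyhedra are the sets $\conv(V)+K$ with $V$ finite and $K$ a finitely generated cone.

For a monomial ideal $I=(x^{\bg_1},\dots,x^{\bg_m})$, the \emph{Newton polyhedron} is
\[
\NP(I)=\conv\{\ba\mid x^{\ba}\in I\}=\conv\{\bg_1,\dots,\bg_m\}+\RR^n_{\ge0}.
\]
We allow $I=0$, in which case $m=0$ and $\NP(I)=\emptyset$. Convex hulls commute with Minkowski sums, so $\NP(IJ)=\NP(I)+\NP(J)$ and $\NP(I^k)=k\NP(I)$ for $k\ge1$. The integral closure of $I$ is
\begin{equation}\label{eq.closure}
\overline I=\big(x^{\ba}\mid \ba\in\NP(I)\cap\ZZ^n\big);
\end{equation}
see \cite[Propositions 1.4.2 and 1.4.6]{HS}. Hence $\NP(\overline I)=\NP(I)$, and $\overline I=\overline J$ if and only if $\NP(I)=\NP(J)$.

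From now on, $\I$ is a graded family of monomial ideals. We abbreviate $\R=\R(\I)$, $\Delta=\Delta(\I)$ and $\C=\C(\I)$, and we set $P_k=\frac1k\NP(I_k)$ for $k\ge1$.

\begin{lemma}\label{lem.basic}
We have $P_k\subseteq P_{kl}$ for all $k,l\ge1$, so any finite subset of $\C$ lies in a single $P_c$. Moreover, $\Delta=\cl(\C)$.
\end{lemma}

\begin{proof}
The first claim follows from $I_k^l\subseteq I_{kl}$. Clearly $\Delta\subseteq\cl(\C)$. Conversely, let $x^{\ba_i}\in I_k$, and let $r_i\ge0$ be integers with sum $r>0$. Then
\begin{equation}\label{eq.rational}
\sum_i\frac{r_i}{r}\cdot\frac{\ba_i}{k}=\frac{\bb}{rk},\qquad\text{where } x^{\bb}=\prod_i(x^{\ba_i})^{r_i}\in I_{rk}.
\end{equation}
These points lie in $\Delta$ and are dense in $P_k$, so $P_k\subseteq\Delta$.
\end{proof}

\section{The limiting body and the Noetherian property}\label{sec.Noeth}

In this section, we prove the criterion. We begin with the formal equivalences among the conditions on polyhedra. These are argued essentially as in \cite[Section 3]{HN}.

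\begin{proposition}\label{prop.convex}
For an integer $c\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] $\C=P_c$.
\item[(b)] $\Delta=P_c$.
\item[(c)] $P_c=P_{kc}$ for all $k\ge1$.
\item[(d)] $\overline{I_c^k}=\overline{I_{kc}}$ for all $k\ge1$.
\end{itemize}
Such an integer $c$ exists if and only if $\C$ is a polyhedron.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem.basic}. Since $P_c$ is closed and $P_c\subseteq\C\subseteq\cl(\C)=\Delta$, we have (a)$\Leftrightarrow$(b). Since $P_c\subseteq P_{kc}$ and $\C=\bigcup_kP_{kc}$, we have (a)$\Leftrightarrow$(c). Since $I_c^k$ and $I_{kc}$ have Newton polyhedra $kcP_c$ and $kcP_{kc}$, we have (c)$\Leftrightarrow$(d).

If (a) holds, then $\C$ is a polyhedron. Conversely, let $\C=\conv(V)+K$ with $V$ finite and $K$ a cone. We may assume $\C\ne\emptyset$, and then $\C\subseteq\RR^n_{\ge0}$ forces $K\subseteq\RR^n_{\ge0}$. Any $P_c$ containing $V$ therefore equals $\C$.
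\end{proof}

\begin{theorem}\label{thm.main}
For a graded family $\I$ of monomial ideals in $R$, the following are equivalent:
\begin{enumerate}
\item $\Delta(\I)=\frac1c\NP(I_c)$ for some integer $c\ge1$.
\item $\C(\I)$ is a polyhedron.
\item $\R(\overline{\I})$ is Noetherian.
\item $\R(\I)$ is Noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop.convex} gives $(1)\Leftrightarrow(2)$.

\smallskip
$(1)\Rightarrow(4)$. Write $I_c=(x^{\bg_1},\dots,x^{\bg_m})$ and put $A=R[x^{\bg_1}t^c,\dots,x^{\bg_m}t^c]\subseteq\R$. Let $x^{\ba}\in I_k$ with $k\ge1$. By (1), there are real numbers $\lambda_i\ge0$ with $\ba\ge\sum\lambda_i\bg_i$ and $c\sum\lambda_i=k$. Setting $q_i=\lfloor\lambda_i\rfloor$, we get
\[
x^{\ba}t^k=\underbrace{x^{\ba-\sum q_i\bg_i}\prod_{i=1}^m(x^{\bg_i}t^c)^{q_i}}_{\in A}\ \cdot\ t^{j},
\qquad 0\le j=c\sum_{i=1}^m(\lambda_i-q_i)\le cm.
\]
Thus $\R\subseteq A+At+\dots+At^{cm}$. By Hilbert's basis theorem $A$ is Noetherian, so this sum is a Noetherian $A$-module. The ideals of $\R$ are among its submodules, and hence they satisfy the ascending chain condition.

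\smallskip
$(4)\Rightarrow(2)$. The ideal $\bigoplus_{k\ge1}I_kt^k$ of $\R$ is generated by its monomials, hence by finitely many of them, say the $x^{\bb_i}t^{k_i}$. Choose $c$ so that $P_c$ contains every $\bb_i/k_i$. We show by induction on $k\ge1$ that $x^{\ba}\in I_k$ implies $\ba\in kP_c$. The monomial $x^{\ba}t^k$ is some $x^{\bb_i}t^{k_i}$ times a monomial of $\R$, so $x^{\ba-\bb_i}\in I_{k-k_i}$. If $k=k_i$, then $\ba\ge\bb_i$, and so $\ba\in kP_c$. If $k>k_i$, then induction and convexity give $\ba\in k_iP_c+(k-k_i)P_c=kP_c$. Taking convex hulls, we obtain $P_k\subseteq P_c$ for all $k$. Thus $\C=P_c$ is a polyhedron.

\smallskip
$(2)\Leftrightarrow(3)$. By \eqref{eq.closure} and the inclusion $\NP(I_p)+\NP(I_q)\subseteq\NP(I_{p+q})$, the family $\overline{\I}$ is a graded family of monomial ideals, and $\C(\overline{\I})=\C(\I)$. Apply $(2)\Leftrightarrow(4)$ to $\overline{\I}$.
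\end{proof}

\begin{remark}
The proof shows that $\R$ is a finite module over $R[I_ct^c]$ for each $c$ satisfying (1). The equivalence of (1), (2) and (4) also holds, with the same proof, when $\kk$ is any nonzero Noetherian commutative ring and the $I_k$ are generated by monomials in $x_1,\dots,x_n$.
\end{remark}

\section{The limiting body and the analytic spread}\label{sec.spread}

In this section, we compute $\ell(\I)$ for an arbitrary family. The idea of matching primes of the special fiber ring with bounded faces is due, for a single ideal, to Singla \cite[Section 4]{Sin}, and the resulting formula in that case is Bivi\`a-Ausina's \cite{BA}. We use neither result.

By Lemma \ref{lem.basic}, $\C$ is convex. It also satisfies $\C+\RR^n_{\ge0}=\C$. A \emph{face} of $\C$ is a convex subset $F$ with the following property: if a convex combination of points of $\C$ with positive coefficients lies in $F$, then so do these points. For a polyhedron, this gives the usual faces, which are closed.

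We need two standard facts. First, each point of a convex set lies in the relative interior of a face \cite[Theorem 18.2]{Roc}. Second, the Krull dimension of a domain containing $\kk$ is at most its transcendence degree over $\kk$. Finite generation is not needed here, since a finite chain of primes remains strict in a suitable finitely generated subalgebra.

\begin{theorem}\label{thm.spread}
Every graded family $\I$ of monomial ideals in $R$ satisfies
\[
\ell(\I)=\mdb(\C(\I))+1.
\]
If $\R(\I)$ is Noetherian, then $\ell(\I)-1$ is the largest dimension of a compact face of $\Delta(\I)$.
\end{theorem}

\begin{proof}
In the Noetherian case $\C=\Delta$ is a polyhedron by Section \ref{sec.Noeth}, so it suffices to prove the first statement. Let $S=\{(\ba,k)\mid k\ge0,\ x^{\ba}\in I_k\}$ be the set of exponents of monomials in $\R$.

\smallskip
\emph{Lower bound.} We have $\ell(\I)\ge0$ because $\mm\R\ne\R$. Let $F$ be a nonempty bounded face of $\C$, and put
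\[
T=\{0\}\cup\{(\ba,k)\in S\mid k\ge1,\ \ba/k\in F\}.
\]
For $s,s'\in S$, we claim that $s+s'\in T$ if and only if $s,s'\in T$. This is clear if one of them is zero, or if both have last coordinate zero. If both have positive last coordinate, it holds because $F$ is a face. In the remaining case, say $s=(\ba,k)$ with $k\ge1$ and $s'=(\ba',0)\ne0$, we have $s'\notin T$. Also $s+s'\notin T$. Indeed, $(\ba+\ba')/k$ lies strictly between $\ba/k$ and $(\ba+N\ba')/k$ for every $N\ge2$, so it belongs to no bounded face.

By the claim, sending the monomials with exponent outside $T$ to zero defines a surjective ring map $\R/\mm\R\to\kk[T]$. Inverting the monomials of $\kk[T]$ gives a Laurent polynomial ring in $\rank T$ variables, so $\ell(\I)\ge\rank T$. Each point of $F$ is a convex combination, with positive coefficients, of points $\ba/k$ with $(\ba,k)\in S$, and these points lie in $F$. Hence $T$ and $F\times\{1\}$ span the same real vector space, and $\rank T=\dim F+1$.

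\smallskip
\emph{Upper bound.} Let $\pp\supseteq\mm\R$ be a prime of $\R$. Among the exponents of monomials of $\R$ outside $\pp$, choose a maximal linearly independent set $(\ba_1,k_1),\dots,(\ba_r,k_r)$. Any other monomial outside $\pp$ has a positive power that is a Laurent monomial in the $r$ chosen ones. So $\R/\pp$ has transcendence degree at most $r$, and $\dim\R/\pp\le r$. It suffices, for $r\ge1$, to find a bounded face of dimension at least $r-1$.

Each $k_i$ is positive because $\mm\subseteq\pp$. Put $(\ba,k)=\sum_i(\ba_i,k_i)$, so that $x^{\ba}t^k\notin\pp$. Let $F$ be the face of $\C$ having $p=\ba/k$ in its relative interior. It contains the affinely independent points $\ba_i/k_i$, so $\dim F\ge r-1$.

Suppose that $F$ is unbounded. As $u\in F\subseteq\RR^n_{\ge0}$ tends to infinity, the unit vectors $(u-p)/\|u-p\|$ have a limit point $v\ge0$ parallel to the affine hull of $F$. Then $p-\varepsilon v\in F$ for some $\varepsilon>0$. Choose $j$ and an integer $N\ge1$ with $\varepsilon v_j\ge1/N$, and let $\be_j$ be the $j$-th unit vector. The rational point $p-\be_j/N\ge p-\varepsilon v$ lies in some $P_h$. By Carath\'eodory's theorem, it is a convex combination of affinely independent points $\ba'/h$ with $x^{\ba'}\in I_h$, and the coefficients are then rational. By \eqref{eq.rational}, it equals $\bb/l$ for some $l\ge1$ and $x^{\bb}\in I_l$. Therefore
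\[
(x^{\ba}t^k)^{lN}=x_j^{kl}\,(x^{\bb}t^l)^{kN}\in\mm\R\subseteq\pp,
\]
a contradiction. So $F$ is bounded.
\end{proof}

\begin{example}
Let $I_k=(x_1,x_2)^4(x_3,x_4)^k$ for $k\ge1$. This family is used in \cite[Example 4.3]{HN} to show that the formula in terms of $\Delta$ can fail when $\R$ is not Noetherian. Here
\[
\C=\{u\in\RR^4_{\ge0}\mid u_1+u_2>0,\ u_3+u_4\ge1\}.
\]
Each $u\in\C$ is interior to the ray $\{(\lambda u_1,\lambda u_2,u_3,u_4)\mid\lambda>0\}\subseteq\C$, so no nonempty face is bounded. Theorem \ref{thm.spread} gives $\ell(\I)=0$, the value computed there.
\end{example}

\end{document}
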